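\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\algtext*{EndIf}\algtext*{EndFor}\algtext*{EndProcedure}
\newcommand{\fail}{\textbf{Fail}}
\newcommand{\tO}{\tilde{O}}

\title{Sampling Arbitrary Subgraphs Exactly Uniformly:\\ Tight Bounds without Edge Samples and a Dichotomy with Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fichtenberger, Gao and Peng showed that a copy of any fixed graph $H$ in an $m$-edge graph can be sampled exactly uniformly in time $\tO(m^{\rho(H)}/\#H)$, given degree, neighbor, pair and edge sampling queries. We strengthen this result in two ways.

First, we remove the edge sampling queries for every $H$. On an $n$-vertex graph without isolated vertices, our exactly uniform sampler runs in expected time $\tO(q+\frac{n}{\sqrt m}q^{1/\kappa(H)})$, where $q=O(m^{\rho(H)}/\#H)$ and $\kappa(H)\ge2$ is an explicit parameter. The second term disappears when $\kappa(H)=\infty$. Capped at $m$, the bound is tight up to polylogarithmic factors for all cores, and for every $H$ in the vertex-labelled version of the problem. A sampler with optimal overhead was previously known for Hamiltonian $H$, and it was only almost uniform.

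Second, we decide for every $H$ whether $m^{\rho(H)}/\#H$ can be improved polynomially when edge samples are allowed. If $H$ passes a finite combinatorial test, then $\tO((m^{\rho(H)}/\#H)^{1-\varepsilon})$ queries suffice for some $\varepsilon>0$. Otherwise $\Omega(m^{\rho(H)}/\#H)$ queries are needed. For example, the four-cycle is the only cycle that can be sampled faster.
\end{abstract}

\section{Introduction}

\emph{How much of a large graph must one inspect to draw a uniformly random copy of a small graph?} We study this question for a fixed graph $H$ with $h$ vertices, none of them isolated, and an input graph $G$ with $n$ vertices, $m$ edges and $\#H$ copies of $H$. In the \emph{general graph model}, the vertex set of $G$ is $[n]$ and three operations have unit cost:
\begin{description}
\item[degree query] returns the degree $d_a$ of a vertex $a$;
\item[neighbor query] returns the $i$-th neighbor of $a$;
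\item[pair query] tells whether two given vertices are adjacent.
\end{description}
The \emph{augmented model} adds a fourth:
\begin{description}
\item[edge sampling query] returns a uniformly random edge.
\end{description}
Throughout, constants may depend on $H$, and $\tO$ hides powers of $\log n$.

\subparagraph{Sampling with edge samples}
Let $\rho=\rho(H)$ be the fractional edge-cover number of $H$. In the augmented model, Assadi, Kapralov and Khanna~\cite{AKK} approximated $\#H$ in time $\tO(m^\rho/\#H)$. Fichtenberger, Gao and Peng~\cite{FGP} obtained an exactly uniform sampler with the same running time.

This bound is optimal for cliques~\cite{ER,FGP}, for odd cycles, and for an edge-colored version of the problem~\cite{AKK}. It is not optimal for stars~\cite{ABG,BER}. Biswas, Eden and Rubinfeld~\cite{BER} refined it using the numbers of stars and odd cycles in $G$. For each decomposition into stars and odd cycles that contains a cycle, they also constructed some $H$ for which their bound is tight. For graphs such as $C_4$ and $K_{s,s}$, which decompose into single edges, their bound is still $m^\rho/\#H$. Luo et al.~\cite{Luo} count four-cycles in bipartite graphs with a bound that depends on the number of wedges. These works do not determine for which $H$ the bound of~\cite{FGP} is optimal.

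\subparagraph{Sampling without edge samples}
In the general model, one edge can be sampled exactly uniformly in time $O(n/\sqrt m)$~\cite{ENT}, and $k$ edges almost uniformly in time $\tO(k+\sqrt k\,n/\sqrt m)$~\cite{EMR}. Simulating the algorithm of~\cite{FGP} therefore adds a term $\frac n{\sqrt m}(m^\rho/\#H)^{1/2}$ and loses exactness. Eden, Levi, Ron and Rubinfeld~\cite{ELRR} asked whether the results of the augmented model can be transferred with only the necessary overhead. They achieved this for Hamiltonian $H$, with an almost uniform sampler of cost $\tO(m^{h/2}/\#H+n/(\#H)^{1/h})$, and they treated stars separately.

\subsection{Our Results}
As in~\cite{FGP}, the algorithm is given $m$. It is not given $\#H$.

For $X\subseteq V(H)$, let $\Gamma(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. An independent set $I$ of $H$, possibly empty, is \emph{critical} if it maximizes $|I|-|\Gamma(I)|$. A \emph{residual component} is a connected component of $H-I-\Gamma(I)$ for some critical $I$. Let $\kappa=\kappa(H)$ be the least number of vertices in a residual component, with $\kappa=\infty$ if there is none. We have $\kappa\ge2$, since a one-vertex component could be added to $I$. For $n\le2m$, put
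\[
A=(2m)^{h-\rho}n^{2\rho-h},\qquad q=\frac{A}{\#H},\qquad
\Psi=\begin{cases}q+\dfrac n{\sqrt m}\,q^{1/\kappa}&\text{if }\kappa<\infty,\\[1mm] q&\text{if }\kappa=\infty.\end{cases}
\]
Note that $A\le(2m)^\rho$. Up to a constant factor, $A$ is the largest possible value of $\#H$ for the given $n$ and $m$~\cite{JOR}.

\begin{theorem}\label{thm:main}
For every $H$ there is an algorithm in the general graph model that, given a graph with $n\le2m$ and $\#H>0$, returns an exactly uniform copy of $H$. Its expected running time is $\tO(\Psi)$ and its expected query complexity is $\tO(\min\{m,\Psi\})$.
\end{theorem}

If $H$ has a connected regular spanning subgraph, then $\kappa=h$ and $\rho=h/2$. Indeed, counting the edges of that subgraph gives $|\Gamma(I)|\ge|I|$, with equality only if $I=\emptyset$ or $I\cup\Gamma(I)=V(H)$. So we recover the bound of~\cite{ELRR}, now with exact uniformity and for a larger class. If $\kappa=\infty$, as for $K_{s,r}$ with $s<r$ or a path with an odd number of vertices, there is no overhead at all. The bound of~\cite{ELRR} does not extend to all $H$: in Section~\ref{sec:lower} we show that it fails for a triangle with a pendant path of two edges.

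In the \emph{labelled} problem, some vertices of $G$ carry a visible label from $V(H)$, and only label-preserving copies count. Theorem~\ref{thm:main} holds for this problem with the same proof. A graph is a \emph{core} if it has no homomorphism to a proper subgraph. Cliques, odd cycles and almost all graphs are cores~\cite{HN}.

\begin{theorem}\label{thm:lower}
Let $h\ge3$, $n\le m\le n^2$ and $1\le\#H\le A$. There is a family of labelled graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges and $\Theta(\#H)$ label-preserving copies of $H$ on which finding any such copy with probability $1/2$ takes $\Omega(\min\{m,\Psi\})$ expected queries in the general graph model. If $H$ is a core, the same holds without labels.
\end{theorem}

We now turn to unlabelled copies in the augmented model. Think of a weight $x_v\in[0,1]$ as saying that the vertex $v$ of $H$ has about $m^{x_v}$ possible images, each of degree about $m^{1-x_v}$.

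\begin{definition}\label{def:red}
Let $x\in[0,1]^{V(H)}$. An edge $uv$ is \emph{sparse} if $x_u+x_v>1$. We call $x$ \emph{full} if the sparse edges form a matching and their number, plus the total weight of the vertices they do not cover, equals $\rho$. A \emph{unit} of a full $x$ is a sparse edge or an uncovered vertex of positive weight.

For a unit $K$, obtain the weighted graph $T(x,K)$ from $H$ by deleting the vertices of $K$ and attaching a new leaf of weight $1$ to each remaining vertex of weight less than $1$. The unit $K$ is \emph{replaceable} if there is a homomorphism $\psi\colon H\to T(x,K)$ such that the pulled-back weights $x\circ\psi$ are full and no two vertices are mapped to the same vertex of weight $0$. The graph $H$ is \emph{redundant} if every unit of every full $x$ is replaceable.
\end{definition}

\begin{theorem}\label{thm:dich}
Let $h\ge3$. The following hold in the augmented model.
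\begin{enumerate}
\item[(a)] If $H$ is redundant, there are $\varepsilon>0$ and an algorithm that, whenever $\#H>0$, returns an exactly uniform copy of $H$ using $\tO((m^\rho/\#H)^{1-\varepsilon})$ expected queries.
\item[(b)] Otherwise there is $c>0$ such that, for all large $m$ and all integers $1\le k\le m^c$, there is a family of graphs with $\Theta(m)$ edges and $m^\rho/\#H=\Theta(k)$ on which sampling within total variation distance $1/4$ of uniform takes $\Omega(k)$ expected queries.
\end{enumerate}
\end{theorem}

Redundancy can be decided by a finite check (Section~\ref{sec:patterns}). Every graph in which each vertex has a twin is redundant. This includes $C_4$ and all complete multipartite graphs whose parts have at least two vertices. No cycle other than $C_4$ is redundant.

\subparagraph{Techniques}
We do not decompose $H$ into stars and odd cycles. We guess the degrees of a copy up to factors of two, a familiar device in join algorithms~\cite{JR}, and sample its vertices one at a time. Any order then meets the bound $A$, so we are free to choose an order that avoids expensive steps. For Theorem~\ref{thm:dich}(a), we show that a copy of a redundant graph always has two parts that can be searched for separately, so that their costs add instead of multiplying.

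Several tools come from earlier work. Reaching high-degree vertices through a random vertex set is from~\cite{ERS,EMR,ELRR}. Bernoulli factories were brought to this area in~\cite{ENT}. Removing a tiny bias by occasionally reading the whole graph is from~\cite{TT}. The lower bounds adapt gadgets from~\cite{ER,AKK}.

\subparagraph{Future Work}
We do not determine the complexity of the unlabelled problem for every $H$. The $\varepsilon$ in Theorem~\ref{thm:dich}(a) is tiny and we do not know its best value. That result also bounds only queries, not running time. For graphs that are not cores, the range $k>m^c$ and the optimal overhead of the general model remain open in general.

\section{Preliminaries}\label{sec:prelim}
Let $M=2m$ be the number of directed edges. We sample embeddings $\phi\colon V(H)\to V(G)$, that is, injective homomorphisms. Their number is $t=\Theta(\#H)$, and a uniform embedding gives a uniform copy. Let $U$ be the uniform distribution on embeddings. Arithmetic and coins of known bias have unit cost.

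For a power of two $D$, the \emph{bucket} $V_D=\{a:D/2<d_a\le D\}$ has at most $2M/D$ vertices. A \emph{pattern} is a vector $(D_v)_{v\in V(H)}$ of powers of two with $1\le D_v\le M$. An embedding has this pattern if $\phi(v)\in V_{D_v}$ for all $v$. The set $\Pi$ of patterns has size $O(\log^hn)$.

\subparagraph{Two sampling tools}
A \emph{trial} is a random procedure that returns an object or \fail. We can multiply all its output probabilities by a known factor $Z\le1$ by discarding the result with probability $1-Z$. We call this \emph{thinning}. Larger factors are possible too.

\begin{lemma}\label{lem:amp}
Let $Z>1$. If a trial costs at most $c$ and succeeds with probability $p\le1/(2Z)$, then all its output probabilities can be multiplied by exactly $Z$ at expected cost $O(Zc)$, without knowing $p$.
\end{lemma}
\begin{proof}
Huber's Bernoulli factory~\cite{Hub} turns a coin of unknown bias $p\le1/(2Z)$ into one of bias exactly $Zp$, using $O(Z)$ flips and time in expectation. Apply it to the success indicator. On heads, repeat the trial until it succeeds. This adds at most $Zp\cdot(1/p)=Z$ repetitions in expectation.
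\end{proof}

\begin{lemma}\label{lem:exact}
Let $0<\zeta<1$. Suppose that an algorithm has output distribution $(1-\sigma)U+\sigma\nu$, where $\nu$ is a distribution on embeddings and $\sigma\le\zeta n^{-h}$. It can be made exactly uniform by a correction that is executed with probability $\zeta$. The correction reads $G$, lists the embeddings, computes $\sigma$, and draws one sample from $\nu$.
\end{lemma}
\begin{proof}
Let $\eta=(1-\zeta)\sigma/\zeta\le1/t$. With probability $1-\zeta$, run the algorithm. Otherwise draw $\phi$ from $\nu$ and sample from $(1+\eta)U-\eta\mathbf 1_\phi$, which is a distribution because $\eta\le1/t$. The terms involving $\nu$ cancel, and the mixture is $U$.
\end{proof}

\subparagraph{Fractional independent sets}
By duality, $\rho$ is the maximum of $|y|=\sum_vy_v$ over all $y\ge0$ with $y_u+y_v\le1$ on every edge. This program has a half-integral optimum~\cite{NT}. Hence critical sets satisfy $|I|-|\Gamma(I)|=\beta:=2\rho-h$, and $A=M^{h/2}(n/\sqrt M)^\beta$.

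\begin{lemma}\label{lem:lp}
Suppose $0<N_v\le n$ for all $v\in V(H)$ and $N_uN_v\le M$ for all edges $uv$. Then $\prod_vN_v\le A$. Suppose moreover that $C\subseteq V(H)$ is connected, that $\sqrt M\le P\le n$, and that $N_u\le M/P$ for all $u\in\Gamma(C)$. Then
\[
\prod_{v\notin C}N_v\le AM^{-|C|/2},
\]
and if $C$ is not a residual component, this bound can be multiplied by $\sqrt M/P$.
\end{lemma}
\begin{proof}
We treat the first claim as the case $C=\emptyset$. Write $N_v=\sqrt Me^{z_v}$, $n=\sqrt Me^\ell$ and $P=\sqrt Me^\alpha$. For $s>0$, let $I_s=\{v\notin C:z_v>s\}$ and $B_s=\{v\notin C:z_v<-s\}$. The set $I_s$ is independent and avoids $\Gamma(C)$, so $\Gamma(I_s)\subseteq B_s$. It is empty for $s\ge\ell$. Therefore
\[
\sum_{v\notin C}z_v=\int_0^\infty(|I_s|-|B_s|)\,ds\le\int_0^\ell(|I_s|-|B_s|)\,ds\le\beta\ell .
\]
For $s<\alpha$ we have $\Gamma(C)\subseteq B_s$. If the integrand equals $\beta$ at such an $s$, then $I_s$ is critical and $\Gamma(I_s)=B_s$, so $C$ is a residual component. Otherwise the integrand is at most $\beta-1$ on $(0,\alpha)$, and the sum is at most $\beta\ell-\alpha$.
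\end{proof}

\section{Sampling an Arbitrary Subgraph $H$ without Edge Samples}
We first sample a single vertex of a copy, then choose the order of the vertices, and finally assemble the sampler of Theorem~\ref{thm:main}.

Fix a pattern and an order $<$ on $V(H)$. Define
\[
P_v=\min\bigl(\{n\}\cup\{D_u:u<v,\ uv\in E(H)\}\bigr),\qquad N_v=\min\{P_v,\,M/D_v\}.
\]
For an edge $uv$ with $u<v$ we have $N_uN_v\le(M/D_u)D_u=M$. So Lemma~\ref{lem:lp} applies to these numbers, whatever the order.

We use a threshold $\gamma\le\sqrt M$ if $\kappa<\infty$, and $\gamma=\infty$ otherwise. Call $v$ \emph{high} if $D_v>\gamma$ and \emph{low} otherwise. Set $c_v=1$ for high $v$ and $c_v=P_v/N_v$ for low $v$.

\subsection{Sampling a Vertex}
We want to pick each candidate for $\phi(v)$ with probability $1/(16N_v)$, at cost $\tO(c_v)$.

High vertices are reached through a \emph{pool} $S$, which is not needed when $\kappa=\infty$. The pool contains each vertex of $G$ independently with probability $\pi=\min\{1,c_1\ln n/\gamma\}$, where $c_1$ is a large constant. It is \emph{usable} if $\sum_{a\in S}d_a\le4\pi M$. This can be checked, and it holds with probability at least $3/4$.

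Let $s_a$ be the number of neighbors of $a$ in $S$. The pool is \emph{good} if
\begin{equation}\label{eq:good}
\pi d_a/2\le s_a\le2\pi d_a\qquad\text{for all $a$ with }d_a>\gamma/2 .
\end{equation}
By Chernoff's bound, each of these conditions fails with probability at most $2n^{-c_1/16}$. None fails if $\pi=1$.

\begin{algorithm}[H]
\caption{Sampling the image of $v$, given the images of earlier vertices}
\begin{algorithmic}[1]
\Procedure{SampleVertex}{$v$}
\If{$v$ is high and $N_v<P_v$}
\State pick each directed edge $(b,a)$ with $b\in S$ with probability $1/(4\pi M)$, else \fail
\State mark $v$; \Return $a$ if $a\in V_{D_v}$, else \fail
\EndIf
\State define a trial $\mathcal B$ as follows:
\Statex\hspace{\algorithmicindent}\quad if $P_v=n$, let $a$ be a uniform vertex;
\Statex\hspace{\algorithmicindent}\quad else take an earlier neighbor $u$ with $D_u=P_v$ and a uniform $i\in[D_u]$,
\Statex\hspace{\algorithmicindent}\qquad and let $a$ be the $i$-th neighbor of $\phi(u)$;
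\Statex\hspace{\algorithmicindent}\quad succeed if $a$ exists and lies in $V_{D_v}$
\State \Return the result of $\mathcal B$ with its probabilities multiplied by $P_v/(16N_v)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:vertex}
Given a usable pool, \textsc{SampleVertex}$(v)$ has expected cost $\tO(c_v)$. Let $a\in V_{D_v}$ be adjacent to the images of all earlier neighbors of $v$. Then $a$ is returned with probability $s_a/(4\pi M)$ if $v$ is marked, and with probability $1/(16N_v)$ otherwise.
\end{lemma}
\begin{proof}
The marked case is immediate if we store prefix sums of the degrees in $S$. The trial $\mathcal B$ returns $a$ with probability $1/P_v$. If the factor $P_v/(16N_v)$ is at most $1$, we thin. Otherwise $v$ is low and $N_v=M/D_v$. The factor times the success probability of $\mathcal B$ is then at most $|V_{D_v}|/(16N_v)\le1/8$, so Lemma~\ref{lem:amp} applies.
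\end{proof}

\subsection{Choosing the Order}
Let $W=A$ if $\kappa=\infty$, and otherwise let
\[
W=A\cdot\max\Bigl\{1,\ \frac n{\sqrt M}\Bigl(\frac\gamma{\sqrt M}\Bigr)^{\kappa-1}\Bigr\}.
\]

\begin{lemma}\label{lem:order}
Every pattern has an order with $\max_vc_v\cdot\prod_vN_v\le W$.
\end{lemma}
\begin{proof}
If all $c_v$ equal $1$, the inequality follows from Lemma~\ref{lem:lp}.

\emph{Finite $\kappa$.} Put the high vertices first. Then list the connected components $C$ of the low vertices one after another. Start $C$ at a vertex $r$ adjacent to a vertex $u\in\Gamma(C)$ of minimum $D_u$, or anywhere if $\Gamma(C)=\emptyset$. Continue so that each further vertex of $C$ has an earlier neighbor in $C$. Each such vertex $v$ has $P_v,D_v\le\gamma\le\sqrt M$, so $N_v=P_v\le\gamma$ and $c_v=1$.

Suppose $c_r>1$. Then $P_r>M/D_r\ge\sqrt M$. All vertices of $\Gamma(C)$ are high, and the choice of $r$ gives $N_u\le M/D_u\le M/P_r$ for each $u\in\Gamma(C)$. Moreover,
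\[
c_r\prod_vN_v\le P_r\,\gamma^{|C|-1}\prod_{v\notin C}N_v .
\]
Apply Lemma~\ref{lem:lp} with $P=P_r$. If $C$ is not residual, the right side is at most $A(\gamma/\sqrt M)^{|C|-1}\le A$. If $C$ is residual, then $|C|\ge\kappa$ and the right side is at most $A(n/\sqrt M)(\gamma/\sqrt M)^{\kappa-1}$.

\emph{Infinite $\kappa$.} Let $I$ be critical and $B=\Gamma(I)$. Then $V(H)=I\cup B$ and $A=M^{|B|}n^{|I|-|B|}$. Every nonempty $X\subseteq B$ has more than $|X|$ neighbors in $I$. Otherwise $I\setminus\Gamma(X)$ would be critical, and removing it together with its neighbors would leave $X$ in place. By Hall's theorem, $B$ can be matched into $I\setminus\{v\}$ for any $v\in I$.

Build the order greedily, always appending a vertex whose $c_v$ would be smallest. Let $Z=\max_vc_v>1$, and let $R$ be the set of unplaced vertices just before a vertex of cost $Z$ is placed. Every $v\in R$ would cost at least $Z$ at that moment. So $nD_v\ge ZM$, and $D_uD_v\ge ZM$ for each neighbor $u\notin R$ of $v$. Since $N_w\le M/D_w$ for all $w$, this gives $N_v\le n/Z$ and $N_uN_v\le M/Z$.

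If $R$ contains some $v\in I$, take a matching of $B$ that misses $v$. Otherwise take any matching of $B$ into $I$; one of its edges leaves $R$. Bound $\prod_vN_v$ by a factor $M$ for each matching edge and $n$ for each unmatched vertex. In both cases one factor improves by $Z$, so the product is at most $A/Z$.
\end{proof}

\subsection{Sampling $H$}
\begin{algorithm}[H]
\caption{One attempt to sample an embedding}
\begin{algorithmic}[1]
\Procedure{SampleSubgraph}{$\gamma,S$}
\State choose a uniform pattern and take the order of Lemma~\ref{lem:order}
\State continue with probability $\prod_vN_v/W$, else \fail\label{line:thin}
\State set $\phi(v)\gets{}$\textsc{SampleVertex}$(v)$ for all $v$ in order; \fail\ if any call fails
\State \fail\ unless $\phi$ is an embedding
\For{each marked $v$}\label{line:corr}
\State compute $s_{\phi(v)}$ by $|S|$ pair queries
\State continue with probability $\min\{1,\pi D_v/(4s_{\phi(v)})\}$, else \fail
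\EndFor
\State \Return $\phi$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:attempt}
Given a usable pool, the expected cost before line~\ref{line:corr} is $\tO(1)$. If the pool is also good, every embedding is returned with probability exactly $p=16^{-h}/(|\Pi|W)$, and an attempt that reaches line~\ref{line:corr} succeeds with probability at least $8^{-h}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, line~\ref{line:thin} is passed with probability at most $1/\max_vc_v$. This gives the cost. For marked $v$ and $a\in V_{D_v}$, condition~\eqref{eq:good} gives $\pi D_v/(4s_a)\in[1/8,1]$. The net probability of $a$ is thus
\[
\frac{s_a}{4\pi M}\cdot\frac{\pi D_v}{4s_a}=\frac{D_v}{16M}=\frac1{16N_v}.
\]
Now multiply over all $v$, using Lemma~\ref{lem:vertex} for the unmarked ones.
\end{proof}

\subsection{The Final Sampler}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
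If $\kappa=\infty$, we repeat \textsc{SampleSubgraph} until it succeeds. The output is exactly uniform and the expected cost is $\tO(A/t)$.

Let $\kappa<\infty$ and $Q_0=n/\sqrt M$. We run rounds with $Q=Q_0,2Q_0,4Q_0,\dots$. A round sets $\gamma=n/Q$ and draws a fresh pool. If the pool is usable, the round makes up to $\lceil16^h|\Pi|Q\rceil$ attempts. The first success is returned.

\emph{Cost.} A round costs $\tO(Q)$ in expectation. Indeed, the expected size of the pool is $\tO(Q)$, and with a good pool line~\ref{line:corr} is reached $O(1)$ times in expectation. Other pools are too unlikely to matter.

Since $W=A\max\{1,Q_0^\kappa/Q^{\kappa-1}\}$, we have $Qt\ge2W$ as soon as
\[
Q\ge2\max\{A/t,\ Q_0(A/t)^{1/\kappa}\}=\Theta(\Psi).
\]
From then on, a round fails with probability at most $1/4+e^{-2}+2n^{1-c_1/16}<0.4$. As $Q$ only doubles, the total expected cost is $\tO(\Psi)$.

\emph{Exactness.} Imagine that all pools are drawn in advance. Only $O(\log n)$ of them have $\pi<1$. Let $E_1,E_2,\dots$ be the events that a given one of these pools violates~\eqref{eq:good} at a given vertex, and let $\sigma=\sum_j\Pr[E_j]\le n^{4-c_1/16}$. If no $E_j$ occurs, the output is uniform by Lemma~\ref{lem:attempt}.

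Following Karp and Luby~\cite{KL}, define $\nu$ as follows. Choose $j$ with probability $\Pr[E_j]/\sigma$ and draw the pools conditioned on $E_j$. Suppose exactly $k$ of the events occur. With probability $1/k$, run the algorithm on these pools; otherwise output a sample from $U$. Every bad choice of pools is then run with $1/\sigma$ times its true probability. So the algorithm has output distribution $(1-\sigma)U+\sigma\nu$.

Each $E_j$ is a binomial tail event. Also, the algorithm takes polynomial expected time on any fixed pools, because pools with $\pi=1$ are good and usable. Hence the correction of Lemma~\ref{lem:exact} takes expected time $O(n^{c_2})$, where $c_2$ depends only on $h$. We apply it with $\zeta=n^{-c_2}$ and $c_1$ sufficiently large.

Finally, in both cases, after $m$ queries we read $G$ with $O(m)$ further queries and continue from memory.
\end{proof}

We add two remarks. First, the assumption $n\le2m$ can be dropped when $H$ is connected and $\kappa<\infty$. For $n>M$, replace $A$ by $M^\rho$ and the cap $m$ by $n+m$. Lemma~\ref{lem:lp} then applies with $M$ in place of $n$, since $N_v\le M$, and $P_r\le M$ unless $C=V(H)$. In that last case, $c_r\prod_vN_v\le n\gamma^{h-1}\le W$ holds directly.

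Second, the same attempts count copies. Take $k=\Theta(\varepsilon^{-2}\log n)$, allow $k$ times as many attempts per round, and stop at the $k$-th success within a round. If it occurs at attempt $R$, Chernoff's bound gives $k/(Rp)=(1\pm\varepsilon)t$ with high probability. The expected cost is $\tO(\Psi/\varepsilon^2)$.

\section{Sampling a Redundant Subgraph $H$}
This section proves Theorem~\ref{thm:dich}(a). For most patterns, a suitable order already beats $M^\rho$. The remaining patterns are close to full vectors, and there we use redundancy.

\subsection{Patterns and Full Vectors}\label{sec:patterns}
For $x\in[0,1]^{V(H)}$ and an order $<$, define
\[
y^<_v(x)=\min\bigl(\{x_v\}\cup\{1-x_u:u<v,\ uv\in E(H)\}\bigr).
\]
This is a fractional independent set, so $|y^<(x)|\le\rho$.

Given a pattern, define $\xi$ by $D_v=M^{1-\xi_v}$. We can \emph{draw from the bucket} $V_{D_v}$: take the tail $a$ of a uniform directed edge and, if $a\in V_{D_v}$, keep it with probability $D_v/(2d_a)$. Each vertex of the bucket is obtained with probability $M^{-\xi_v}/2$. Alternatively, we can pick each neighbor of $\phi(u)$ with probability $1/D_u=M^{-(1-\xi_u)}$. Using the better option for each vertex and thinning gives the \emph{plain trial}. It has constant cost and returns each embedding of the pattern with probability $2^{-h}M^{-|y^<(\xi)|}$.

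\begin{lemma}\label{lem:full}
A vector $x$ is full if and only if $|y^<(x)|=\rho$ for every order.
\end{lemma}
\begin{proof}
Suppose the sparse edges form a matching. Then $y^<$ differs from $x$ only at the later end $v$ of each sparse edge $uv$, where it equals $1-x_u$. So for every order, $|y^<(x)|$ is the quantity in Definition~\ref{def:red}.

Suppose instead that $uv$ and $wv$ are different sparse edges. Let $vz$ be in the support of an optimal fractional edge cover. By symmetry, assume $z\ne u$. An order starting with $u,v,z$ has $y^<_v+y^<_z\le2-x_u-x_v<1$. By complementary slackness, $|y^<(x)|<\rho$.
\end{proof}

Fix the constants $C_0=(h^2+1)2^hh^h$ and $L=4C_0$.

\begin{lemma}\label{lem:round}
Let $0<s\le1$, and suppose $|y^<(\xi)|\ge\rho-sL^{-h-3}$ for every order. Then there are $\delta\in[sL^{-h-3},sL^{-2}]$ and a full $x$ such that $\|x-\xi\|_\infty\le h\delta$ and each of the numbers $x_v$ and $1-x_v$ is either $0$ or at least $L\delta/2$.
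\end{lemma}
\begin{proof}
The numbers $\min\{\xi_v,1-\xi_v\}$ cut $(0,1/2)$ into at most $h+1$ intervals. Let $\lambda_i$ be twice the length of the $i$-th interval, and let $\theta_i$ be an interior point of it. Let $f_i\colon[0,1]\to\{0,\frac12,1\}$ be $0$ below $\theta_i$, $1$ above $1-\theta_i$, and $\frac12$ elsewhere. Put $p_i=f_i\circ\xi$. Then $\sum_i\lambda_i=1$ and $\xi=\sum_i\lambda_ip_i$.

Any convex combination $f$ of the $f_i$ is monotone and satisfies $f(1-z)=1-f(z)$. Hence $y^<(f\circ\xi)=f\circ y^<(\xi)$. It follows that $|y^<(\cdot)|$ is affine on the convex hull of the $p_i$.

By the pigeonhole principle, for some $\delta=sL^{-j}$ with $2\le j\le h+3$, no $\lambda_i$ lies in $(\delta,L\delta]$. Keep the indices with $\lambda_i>L\delta$. There is at least one, since $L\delta\le1/L<1/(h+1)$. Let $x$ be the normalized combination of the kept $p_i$. The discarded mass is at most $h\delta$, which gives the claims about the coordinates of $x$.

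For a kept index and any order, $\lambda_i(\rho-|y^<(p_i)|)\le\rho-|y^<(\xi)|\le\delta$. So the nonnegative half-integer $\rho-|y^<(p_i)|$ is less than $1/L$, and hence zero. By Lemma~\ref{lem:full}, $x$ is full.
\end{proof}

The same decomposition shows that whether $x$ or $x\circ\psi$ is full depends only on the relative order of the numbers $0,\frac12,x_v,1-x_v$. So redundancy can be decided by checking the vectors whose entries are multiples of $1/(2h+2)$. We can also verify the examples from the introduction.

\begin{lemma}
If every vertex of $H$ has a twin, that is, another vertex with the same neighborhood, then $H$ is redundant. No cycle other than $C_4$ is redundant.
\end{lemma}
\begin{proof}
In a maximum fractional independent set, $y_v=1-\max_{u\in\Gamma(v)}y_u$, so twins have equal values. Let $x$ be full and let $v,v'$ be twins. An order starting with $v$ gives $x_v=y^<_v=y^<_{v'}\le x_{v'}$, and by symmetry $x_v=x_{v'}$. A sparse edge $uv$ would then make $uv'$ sparse too, so there is none. Mapping $v$ to $v'$ and fixing all other vertices shows that any unit $v$ is replaceable.

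For an odd cycle, take $x\equiv\frac12$. Then $T(x,K)$ is bipartite, so no $\psi$ exists. For $C_{2k}$ with $k\ge3$, let $x$ alternate between $0$ and $1$. Then $T(x,K)$ has no sparse edge, so a full $x\circ\psi$ must alternate too. The $k$ vertices of weight $0$ have distinct images. Hence $k$ different pairs of weight-$0$ vertices need a common neighbor in $T(x,K)$. Only $k-1$ pairs have one.
\end{proof}

\subsection{Sampling from a Product}
The next lemma is the source of the speed-up. Its trial uses a random \emph{seed} that is shared by all invocations and generated only as needed.

\begin{lemma}\label{lem:product}
Let $1\le r\le h$ and $g\ge8r$. Let $\Omega_1,\dots,\Omega_r$ be probability spaces of size $n^{O(1)}$. Let $\mathcal F\subseteq\prod_j\Omega_j$, and for each $i$ let $\mathcal F_i\subseteq\prod_{j\ne i}\Omega_j$ contain the projection of $\mathcal F$. Assume that sampling and membership tests have constant cost, and that $\Pr[\mathcal F_i]\le g^{-2^r}$ for all $i$.

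Then for any constant $c_1$ there is a trial with the following property. Except with probability $n^{-c_1}$ over the seed, it has expected cost $\tO(1)$ and returns each $\omega\in\mathcal F$ with probability exactly $g\Pr[\omega]/(2^{r+6}r^2)$.
\end{lemma}
\begin{proof}
If $r=1$, the assumption forces $\mathcal F_1$ and $\mathcal F$ to be empty. So let $r\ge2$. Put $\eta_s=g^{-(2^{r-s}-1)}$ for $0\le s<r$. Then $\eta_{s+1}^2/\eta_s=g$.

Consider a partial tuple $\omega_J$ with $|J|=s<r$. For $i\notin J$, let $\mu_i(\omega_J)$ be the conditional probability of $\mathcal F_i$ given $\omega_J$. Estimate it from $O(\log n/\eta_s)$ samples, which form part of the seed. Call $\omega_J$ \emph{poor} if all its estimates are at most $\eta_s$, and \emph{rich} otherwise. By Chernoff's bound and a union bound, we may assume that
\[
\text{poor}\ \Rightarrow\ \mu_i<2\eta_s\text{ for all }i\notin J,\qquad
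\text{rich}\ \Rightarrow\ \mu_i>\eta_s/2\text{ for some }i\notin J .
\]
Then the empty tuple is poor. If $\omega\in\mathcal F$ and $|J|=r-1$, then $\omega_J$ is rich. Let $J(\omega)$ be the first, in some fixed enumeration, of the inclusion-maximal sets $J$ for which $\omega_J$ is poor. It has at most $r-2$ elements.

Let $\omega_J$ be poor, with $s\le r-2$, and let $j\notin J$. By Markov's inequality, a random $\omega_j$ makes $\omega_{J\cup\{j\}}$ rich with probability at most $4r\eta_s/\eta_{s+1}$. So Lemma~\ref{lem:amp} can multiply the probabilities of these values $\omega_j$ by $Z=\eta_{s+1}/(8r\eta_s)>1$. This costs $\tO(Z/\eta_{s+1})=\tO(1/\eta_s)$.

The trial proceeds as follows.
\begin{enumerate}
\item Choose $J\subseteq[r]$ uniformly, and fail if $s=|J|>r-2$. Continue with probability $\eta_s$.
\item Draw $\omega_J$, and fail unless it is poor.
\item For each of the two smallest indices $j\notin J$, independently draw a value $\omega_j$ that makes $\omega_{J\cup\{j\}}$ rich, with probabilities multiplied by $Z$. Fail if either draw fails.
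\item Draw the remaining coordinates. If $\omega\in\mathcal F$, compute $J(\omega)$, and return $\omega$ if $J(\omega)=J$.
\end{enumerate}
By the maximality of $J(\omega)$, each $\omega\in\mathcal F$ is returned with probability $2^{-r}\eta_sZ^2\Pr[\omega]$, which is the stated value. Steps 2 and 3 cost $\tO(1/\eta_s)$ and are reached with probability $\eta_s$. Computing $J(\omega)$ costs $\tO(1/\eta_0)$ and is needed with probability at most $g\Pr[\mathcal F]\le\eta_0$.
\end{proof}

\subsection{Sampling $H$}
Fix a pattern to which Lemma~\ref{lem:round} applies, and take the resulting $x$ and $\delta$. Put $\Delta=M^\delta$ and $g=\Delta^{h^2+1}$. Call the vertices with $x_v=0$ \emph{hubs}. The other vertices are partitioned into $r\ge1$ units.

We associate a probability space with each unit. For a single vertex, it is a draw from its bucket. For a sparse edge, it is a uniform directed edge. Fix an embedding $z$ of the subgraph induced by the hubs that respects the pattern. Let $\mathcal F$ be the event that the draws of all units extend $z$ to an embedding of $H$ that respects the pattern. For a unit $K$, let $\mathcal F_K$ be the event that the draws of the other units extend $z$ to such an embedding of $H-K$.

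\begin{lemma}\label{lem:super}
Let $\Delta$ exceed a sufficiently large constant. If $K$ is replaceable and $\Pr[\mathcal F_K]>g^{-2^r}$, then $t\ge M^\rho\Delta^{-L}$.
\end{lemma}
\begin{proof}
Let $\psi$ be as in Definition~\ref{def:red}, and let $x'=x\circ\psi$. A vertex of $H$ that is mapped to the new leaf at $w$ has degree one. Indeed, all its neighbors are mapped to $w$. If $x_w=0$, there is only one such neighbor. If $x_w>0$, all its edges are sparse under $x'$, and these form a matching.

For each unit other than $K$, take $h$ independent draws, indexed by $V(H)$. Let $\mathcal E$ be the event that every choice of one draw per unit lies in $\mathcal F_K$. Applying Jensen's inequality once per unit, as in~\cite{Erd}, gives
\[
\Pr[\mathcal E]\ge\Pr[\mathcal F_K]^{h^{r-1}}\ge\Delta^{-C_0}.
\]
On $\mathcal E$, define a map $\phi\colon V(H)\to V(G)$ as follows.
\begin{itemize}
\item If $\psi(u)$ is a hub, let $\phi(u)=z(\psi(u))$.
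\item If $\psi(u)$ lies in a unit, take the corresponding vertex from draw number $u$ of that unit. The exception is an edge $uu'$ that is mapped onto a sparse edge of $H-K$: both its ends use the same one of the two draws $u,u'$. Such edges form a matching.
\item If $\psi(u)$ is a new leaf, let $\phi(u)$ be a uniform neighbor of $\phi(u')$, where $u'$ is the only neighbor of $u$.
\end{itemize}
By the definition of $\mathcal E$, the map $\phi$ is a homomorphism.

A vertex taken from a draw in the role $w$ equals a given vertex of its bucket with probability at most $D_w/M\le M^{-x_w}\Delta^h$. A uniform neighbor of a vertex in the role $w$ equals a given vertex with probability at most $2/D_w\le2M^{-(1-x_w)}\Delta^h$. Here $x_w\ge L\delta/2$ in the first case and $1-x_w\ge L\delta/2$ in the second. Nonadjacent vertices use different draws, and different hubs have different images. So the probability that $\mathcal E$ holds and $\phi$ is not injective is at most $2h^2\Delta^{h-L/2}\le\frac12\Delta^{-C_0}$.

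Next we bound the probability of obtaining one specific map. A sparse edge of $x'$ contributes a factor of at most $2/M$. It is either a uniform directed edge, or a drawn vertex together with a uniform neighbor, and $(D_w/M)(2/D_w)=2/M$. Every other vertex $u$ contributes at most $2M^{-x'_u}\Delta^h$. Since $x'$ is full, the product is at most $2^hM^{-\rho}\Delta^{h^2}$. Therefore
\[
t\ge2^{-h-1}M^\rho\Delta^{-C_0-h^2}\ge M^\rho\Delta^{-L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fast}
Let $H$ be redundant and let $\varepsilon_0=L^{-h-3}/\rho$. For $1\le Q\le M^\rho$ and any constant $c_1$ there is a trial with the following property. If $t\le M^\rho/Q$, then except with probability $n^{-c_1}$ over the seed, the trial has expected cost $\tO(1)$ and returns every embedding with the same probability $\Omega(Q^{\varepsilon_0}M^{-\rho}/|\Pi|)$.
\end{lemma}
\begin{proof}
We give a trial with a known probability $\Omega(Q^{\varepsilon_0}M^{-\rho})$ for each pattern. Choosing a uniform pattern and thinning to a common value then proves the lemma.

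Define $s\le1$ by $M^s=Q^{1/\rho}$, so that $M^{sL^{-h-3}}=Q^{\varepsilon_0}$. The plain trial suffices if $Q^{\varepsilon_0}$ is bounded by a constant, or if some order has $|y^<(\xi)|<\rho-sL^{-h-3}$. Otherwise Lemma~\ref{lem:round} applies, and we have $\Delta\ge Q^{\varepsilon_0}$ and $\Delta^L<Q$.

Draw the hubs from their buckets, and fail unless they form an embedding $z$ of the subgraph they induce. Since $t<M^\rho\Delta^{-L}$, Lemma~\ref{lem:super} gives $\Pr[\mathcal F_K]\le g^{-2^r}$ for every unit $K$. So we can finish with the trial of Lemma~\ref{lem:product}. Its failure bound can be made small enough for a union bound over all patterns and all $z$.

Because $x$ is full and $\|x-\xi\|_\infty\le h\delta$, independent draws for the hubs and units produce a given embedding with a known probability of at least $2^{-h}M^{-\rho}\Delta^{-h^2}$. Lemma~\ref{lem:product} multiplies this by $\Omega(g)$, which gives $\Omega(\Delta M^{-\rho})$.
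\end{proof}

\subsection{The Final Sampler}
\begin{proof}[Proof of Theorem~\ref{thm:dich}(a)]
Run rounds with $Q=1,2,4,\dots$, and return the first success. A round first makes $\tO(Q)$ plain trials with uniform patterns, thinned so that every embedding has probability $2^{-h}M^{-\rho}/|\Pi|$. We take enough of them to succeed with probability $1-n^{-c_1}$ whenever $t>M^\rho/Q$. Then, if $Q\le M^\rho$, the round makes $\tO(Q)$ trials of Lemma~\ref{lem:fast}.

Except with probability $\tO(n^{-c_1})$, the latter trials are used only when their hypothesis holds, and all their seeds are valid. Every trial that is used is then uniform. With a similar exceptional probability, the algorithm stops no later than the first round with $Q^{1+\varepsilon_0}\ge M^\rho/t$. Outside these exceptional events, the expected cost is $\tO((M^\rho/t)^{1/(1+\varepsilon_0)})$.

After $n+m$ queries, we read $G$ and continue from memory. So the exceptional events contribute negligibly to the expected number of queries. We also stop with an arbitrary embedding after a sufficiently large polynomial number of steps. For large $c_1$, Markov's inequality shows that the output is within total variation distance $n^{-2h-2}$ of $U$.

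Since $t\le n^h$, the output distribution has the form $(1-\sigma)U+\sigma\nu$ with $\sigma=n^{-h-2}$. Once $G$ has been read, $\nu$ can be computed from the finite computation tree without further queries. Apply Lemma~\ref{lem:exact} with $\zeta=n^{-2}$.
\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:lower}
Each of our hard families has $k$ \emph{slots}, and in the graph $G_i$ only slot $i$ is active. We view an edge sample as a uniform position in an array of the edges. We count producing the output as one query.

\begin{lemma}\label{lem:slot}
Let $G_1,\dots,G_k$ have the same vertices, labels and number of edges. Suppose there is a reference oracle such that, for every query and uniform $i$, its answer differs from that of $G_i$ with probability $O(1/k)$. Suppose that some copies of $H$ in each $G_i$ are called special, and that each copy is special for $O(1)$ indices. Then an algorithm that outputs a special copy with probability $1/2$ on every $G_i$ makes $\Omega(k)$ expected queries on some $G_i$.
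\end{lemma}
\begin{proof}
Suppose it makes at most $R\ge1$ expected queries on every $G_i$. If we stop it after $4R$ queries, it still succeeds with probability $1/4$. Its run against the reference oracle is independent of $i$, and it differs from the run on $G_i$ with probability $O(R/k)$. The output of the reference run is special for $i$ with probability $O(1/k)$. Hence $1/4\le O(R/k)$.
\end{proof}

In all three constructions below, the reference oracle answers as if no slot were active.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a critical set $I$, give each $v\in V(H)$ a class $X_v$ of vertices labelled $v$. Its size is $n$ for $v\in I$, $\lceil m/n\rceil$ for $v\in\Gamma(I)$, and $\lceil\sqrt m\rceil$ otherwise. The product of the sizes is $\Theta(A)$, and $|X_u||X_v|=O(m)$ for every edge $uv$.

Unless stated otherwise, classes that correspond to an edge of $H$ are joined completely. We also add a disjoint, unlabelled complete bipartite graph with sides $\Theta(n)$ and $\Theta(m/n)$. It ensures that there are $\Theta(n)$ vertices and $\Theta(m)$ edges, and at most twice as many vertices as edges. All label-preserving copies are special.

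\emph{The term $q$.} Choose an edge $uv$ with $|X_u||X_v|=\Theta(m)$. Any edge at $I$ will do, or any edge at all if $I=\emptyset$. Add an unlabelled duplicate $a'$ of every $a\in X_u\cup X_v$, initially isolated. Split $X_u\times X_v$ into $k=\min\{\lceil q\rceil,|X_u||X_v|\}$ slots of nearly equal size.

A pair $(a,b)$ in the active slot contributes the edges $ab$ and $a'b'$. Any other pair contributes $ab'$ and $a'b$ instead, in the same list positions. Degrees do not depend on the active slot, and every other query depends on at most one slot. There are $\Theta(A/k)$ label-preserving copies, and each uses a pair from the active slot. For $q\le m$, this number is $\Theta(\#H)$. For $q>m$, shrink the other classes until the product of their sizes is $\Theta(\#H)$. Lemma~\ref{lem:slot} gives $\Omega(\min\{m,q\})$, even in the augmented model.

\emph{The term $(n/\sqrt m)q^{1/\kappa}$.} We may assume $\kappa<\infty$ and $q\le m$. Choose $I$ so that $H-I-\Gamma(I)$ has a component $C$ with $\kappa$ vertices. Let $\gamma=\sqrt m\,q^{-1/\kappa}\in[1,\sqrt m]$ and $k=\lceil n/\gamma\rceil$. For each $v\in C$, replace $X_v$ by $k$ blocks of $\lceil\gamma\rceil$ vertices, one per slot.

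Since $\Gamma(C)\subseteq\Gamma(I)$, joining these classes completely to their neighboring classes outside $C$ takes $O(m)$ edges. The edges of $H[C]$ are realized only between the blocks of the active slot, and they come last in the adjacency lists. Each degree, neighbor or pair query then depends on at most two slots. There are $\Theta(A(\gamma/\sqrt m)^\kappa)=\Theta(\#H)$ label-preserving copies, all of which meet the active slot. Lemma~\ref{lem:slot} gives $\Omega(n/\gamma)$, as required.

\emph{Cores.} A core with $h\ge3$ has minimum degree at least two and no bipartite component. So every copy avoids the added bipartite graph. The rest of the graph has a homomorphism $\chi$ to $H$, given by the labels and by $\chi(a')=\chi(a)$. For any embedding $\phi$, the map $\chi\circ\phi$ is an automorphism of $H$. After reparametrizing the copy, we may assume it is the identity. All neighbors of a duplicate have the same image under $\chi$, so a duplicate cannot play a vertex of degree at least two. Thus every copy is label-preserving, and the labels can be erased.
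\end{proof}

As an example, let $H$ be a triangle with a pendant path of two edges, and let $m=n$. Here $C$ is the triangle and $\kappa=3$. In the second construction, all triangles lie in the active slot, so $\#H=\Theta(\gamma^3n)$ even without labels. For $\gamma=n^{0.4}$, the lower bound is $\Omega(n^{0.6})$, whereas $m^\rho/\#H+n/(\#H)^{1/h}=O(n^{0.56})$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}(b)]
Let $x$ be full, and let $K$ be a unit of $x$ that is not replaceable. The constant $c>0$ will be small in terms of $x$.

\emph{Construction.} We first build classes $X_v$ for $v\notin K$. A vertex not covered by a sparse edge gets $\lceil m^{x_v}\rceil$ vertices. A sparse edge $uv$ gets $\lceil m^{x_u+x_v-1}\rceil$ disjoint complete bipartite graphs, each with $\lceil m^{1-x_v}\rceil$ vertices in $X_u$ and $\lceil m^{1-x_u}\rceil$ vertices in $X_v$. Classes that correspond to a non-sparse edge are joined completely. If $x_v<1$, each vertex of $X_v$ gets $\lceil m^{1-x_v}\rceil$ private leaves. Since $h\ge3$, the graph $H-K$ contains a vertex of weight less than $1$ or a sparse edge. So we have built $\Theta(m)$ edges.

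Each of the $k$ slots holds a $1/k$ share of the corresponding structure for $K$. This is $\lceil m^{x_v}/k\rceil$ vertices if $K=\{v\}$, and $\lceil m^{x_u+x_v-1}/k\rceil$ of the complete bipartite graphs if $K=uv$. For small $c$, these roundings change only constant factors. Edges inside a slot are present only if the slot is active.

Now consider a slot vertex $a$ in the role $v$, an edge $vw$ of $H$ with $w\notin K$, and a vertex $b\in X_w$. If the slot of $a$ is active, we add the edge $ab$. Otherwise $b$ gets a private leaf $\ell_{ab}$ in the same list position. Unused vertices stay isolated. The edge $vw$ is not sparse, so $x_w<1$, and $b$ gains only $O(m^{x_v})\le O(m^{1-x_w})$ neighbors.

An $O(1/k)$ fraction of the edge array holds the edges inside the active slot. Apart from these positions, every query depends on at most two slots. Call a copy special if it meets the active slot. Then Lemma~\ref{lem:slot} applies.

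\emph{Counting copies.} Each non-isolated vertex has a role $w$, which is a vertex of $H$ or a new leaf of $T(x,K)$. There are $O(m^{x_w})$ vertices in the role $w$, and each has degree $O(m^{1-x_w})$. For $w\in K$ there are only $O(m^{x_w}/k)$. An embedding determines an assignment $\psi$ of roles to $V(H)$. Choosing the images one at a time shows that, for any order, $O(m^{|y^<(x\circ\psi)|})$ embeddings have the assignment $\psi$.

For special copies, start the order at a vertex mapped into the slot. This saves a factor $k$ and gives $O(m^\rho/k)$. The identity assignment yields $\Omega(m^\rho/k)$ special copies, because $x$ is full.

For a copy that is not special, $\psi$ is a homomorphism to $T(x,K)$. It maps no two vertices to the same role of weight $0$, since such a class has only one vertex. As $K$ is not replaceable, $x\circ\psi$ is not full. There are finitely many $\psi$, so for small $c$, Lemma~\ref{lem:full} bounds the number of these copies by $O(m^{\rho-2c})$.

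Thus $\#H=\Theta(m^\rho/k)$, and all but an $O(m^{-c})$ fraction of the copies are special. For large $m$, a sampler within distance $1/4$ of uniform outputs a special copy with probability at least $1/2$. By Lemma~\ref{lem:slot}, it makes $\Omega(k)$ expected queries.
\end{proof}

\begin{thebibliography}{ABG+18}
\bibitem[ABG+18]{ABG} M. Aliakbarpour, A. S. Biswas, T. Gouleakis, J. Peebles, R. Rubinfeld and A. Yodpinyanee. Sublinear-time algorithms for counting star subgraphs via edge sampling. \emph{Algorithmica} 80, 2018.
\bibitem[AKK19]{AKK} S. Assadi, M. Kapralov and S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. \emph{ITCS}, 2019.
\bibitem[BER21]{BER} A. S. Biswas, T. Eden and R. Rubinfeld. Towards a decomposition-optimal algorithm for counting and sampling arbitrary motifs in sublinear time. \emph{APPROX/RANDOM}, 2021.
\bibitem[ELRR25]{ELRR} T. Eden, R. Levi, D. Ron and R. Rubinfeld. Approximately counting and sampling Hamiltonian motifs in sublinear time. \emph{STOC}, 2025.
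\bibitem[EMR21]{EMR} T. Eden, S. Mossel and R. Rubinfeld. Sampling multiple edges efficiently. \emph{APPROX/RANDOM}, 2021.
\bibitem[ENT23]{ENT} T. Eden, S. Narayanan and J. T\v{e}tek. Sampling an edge in sublinear time exactly and optimally. \emph{SOSA}, 2023.
\bibitem[ER18]{ER} T. Eden and W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. \emph{APPROX/RANDOM}, 2018.
\bibitem[Erd64]{Erd} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2, 1964.
\bibitem[ERS18]{ERS} T. Eden, D. Ron and C. Seshadhri. On approximating the number of $k$-cliques in sublinear time. \emph{STOC}, 2018.
\bibitem[FGP20]{FGP} H. Fichtenberger, M. Gao and P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. \emph{ICALP}, 2020.
\bibitem[HN04]{HN} P. Hell and J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.
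\bibitem[Hub16]{Hub} M. Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25, 2016.
\bibitem[JOR04]{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142, 2004.
\bibitem[JR16]{JR} M. Joglekar and C. R\'e. It's all a matter of degree: using degree information to optimize multiway joins. \emph{ICDT}, 2016.
\bibitem[KL83]{KL} R. M. Karp and M. Luby. Monte-Carlo algorithms for enumeration and reliability problems. \emph{FOCS}, 1983.
\bibitem[LSZ+26]{Luo} C. Luo, J. Song, Y. Zhang, K. Wang, Z. He and K. Yang. Approximate butterfly counting in sublinear time. arXiv:2603.21816, 2026.
\bibitem[NT75]{NT} G. L. Nemhauser and L. E. Trotter. Vertex packings: structural properties and algorithms. \emph{Math. Programming} 8, 1975.
\bibitem[TT22]{TT} J. T\v{e}tek and M. Thorup. Edge sampling and graph parameter estimation via vertex neighborhood accesses. \emph{STOC}, 2022.
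\end{thebibliography}
\end{document}
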